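\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\usepackage{times}
\usepackage{hyperref}

\begin{document}

\title{Exact Bell Function and Hidden non-Locality of Thermalizing Filtered Two-Mode Squeezed States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically how long filtered two-mode squeezed light remains non-local when it thermalizes before or after the squeezer. First, we maximize the displaced-parity Bell function over all four settings, for every bipartite Gaussian state with any number of modes. The maximum is the purity times a universal function of the largest canonical correlation, and it strictly exceeds the closed formula in current use for every correlated state. Second, we prove that one copy of a two-mode Gaussian state violates the CHSH inequality after local heralding whenever its global and marginal purities satisfy $\mu^{-2}+1<\mu_I^{-2}+\mu_S^{-2}$. This is the best possible criterion based on the three purities. It implies that every Gaussian state steerable by Gaussian measurements is non-local after heralding. For identical filters and equal reservoirs placed after the squeezer, heralded non-locality lasts for at least $1/\sqrt2$ of the entanglement lifetime, in normalized time and with optimized squeezing. No unheralded CHSH test can last beyond one half of that lifetime, and in a hot environment the displaced-parity test fails before $8\%$ of it.
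\end{abstract}

\maketitle

\section{Introduction}

Two-mode squeezed (TMS) light from parametric down-conversion is a standard source of continuous-variable entanglement. In an experiment it is coupled to a thermal environment, and the detected modes are cut out of a broadband field by optical filters \cite{Genes}. Both steps make the state mixed. A mixed state can be entangled without violating a Bell inequality, so the two properties have to be followed separately.

Non-locality of TMS states is usually tested by inserting displaced-parity measurements \cite{BW} into the Clauser--Horne--Shimony--Holt (CHSH) inequality \cite{CHSH}. The thermal decay of this violation was studied in \cite{JLK}. Agasti added filters, first in the steady state \cite{AgastiSteady} and then during thermalization \cite{AgastiDyn}. In both works the Bell function is maximized numerically, and non-locality occupies a small, shrinking part of the entangled region. Closed formulas exist when one setting of each party is fixed at the origin \cite{Buono,AgastiFormula}, and they are used in recent work on optomechanics \cite{Agasti26a,Agasti26b}. They saturate at $2.19$, whereas free settings reach $2.32$ for infinite squeezing \cite{Jeong03}. A scalar version of the free optimization occurs in the single-mode nonclassicality test of Park \textit{et al.}, who proved the limiting value $8/3^{9/8}$ and the associated purity bound \cite{Park}. To our knowledge, the global maximum for a general bipartite Gaussian state has not been derived.

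Other measurements have been applied to mixed Gaussian states, including pseudospins \cite{Singh}, photodetection after local squeezing \cite{Lezama}, and photon-number observables \cite{Chakrabarty}. All such CHSH tests fail once the state becomes two-extendible \cite{Terhal,Lami}. This barrier does not apply if each party first performs a probabilistic local operation and the settings are chosen only after both operations succeed \cite{Popescu,Gisin}. The non-locality revealed in this way is called hidden. We call the operation \emph{heralding}, to distinguish it from optical filtering. Hidden CHSH violation is fully characterized for two qubits \cite{PalGhosh}, and heralded amplifiers have been proposed against optical loss \cite{Brask}. Entangled two-mode Gaussian states can be distilled from many copies \cite{Giedke}, but we know of no general criterion for their hidden non-locality on a single copy.

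In this article we obtain the global maximum of the Bell function (Result 1) and a single-copy criterion for heralded non-locality (Result 2). We apply them to the two scenarios of \cite{AgastiDyn}: the two-mode squeezed thermally decohered field (TMSTDF), where the reservoirs act before the crystal, and the thermally decohered two-mode squeezed vacuum (TDTMSV), where they act after it. In the second scenario non-locality outlives every unheralded CHSH test (Result 3). Results 1 and 2 are proved in the appendices.

\section{FILTERED TMSTDF}

\subsection{Input States and Filtered Modes}

The idler and signal inputs, $k=I,S$, are coupled from $t=0$ to reservoirs with populations $n_k$ and rates $\kappa_k$. We write
\begin{equation}
T_k(t)=\Theta(t)\,(1-e^{-2\kappa_kt}),\qquad x=\sinh^2r,
\end{equation}
where $r$ is the squeezing parameter. In the wideband model of \cite{AgastiDyn}, the inputs $z_k$ carry the populations $n_kT_k$, and the crystal emits $a_{I,S}=z_{I,S}\cosh r+z_{S,I}^\dagger\sinh r$. The nonzero normally ordered second moments are, up to conjugation,
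\begin{subequations}\label{moments}
\begin{align}
\langle a_k^\dagger(t)a_k(t')\rangle&=(n_kT_k+\gamma_kx)\,\delta(t-t'),\\
\langle a_I(t)a_S(t')\rangle&=\sqrt{\gamma_I\gamma_S\,x(1+x)}\;\delta(t-t'),
\end{align}
\end{subequations}
with $\gamma_I=\gamma_S=1+n_IT_I+n_ST_S$.

The detected modes are $h_K\star a_I$ and $h_L^*\star a_S$, where $\star$ is convolution in time. The functions $h_{K,L}$ are arbitrary causal filters with $\int|h_{K,L}|^2dt=1$, such as the step and exponential filters of \cite{AgastiDyn}. The conjugation is a convention under which equal central frequencies select the two sidebands that the crystal correlates.

\subsection{Time-dependent Correlation Matrix}

We normalize the correlation matrix $\sigma$ so that the vacuum has $\sigma=\openone$, and denote its local blocks by $\sigma_I,\sigma_S$. Local Gaussian unitaries bring any two-mode Gaussian state to a form with zero means, no position--momentum correlations, and position and momentum blocks \cite{Simon}
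\begin{equation}\label{standard}
\sigma_x=\begin{bmatrix}a&c_1\\c_1&b\end{bmatrix},\qquad
\sigma_p=\begin{bmatrix}a&c_2\\c_2&b\end{bmatrix}.
\end{equation}
The global and marginal purities are $\mu=(\det\sigma)^{-1/2}$, $\mu_I=1/a$ and $\mu_S=1/b$.

Integrating Eq.~\eqref{moments} against the filters and rotating one phase gives $c_1=-c_2=c$ and
\begin{subequations}\label{abc}
\begin{align}
a&=1+2(m_I+g_Ix),\quad b=1+2(m_S+g_Sx),\\
c&=\theta\sqrt{g_Ig_S}\,\sinh2r,
\end{align}
\end{subequations}
where
\begin{subequations}\label{mgtheta}
\begin{align}
m_{I,S}&=n_{I,S}\,|h_{K,L}|^2\star T_{I,S},\\
g_{I,S}&=|h_{K,L}|^2\star\gamma_{I,S},\\
\theta&=\big|(h_Kh_L^*)\star\sqrt{\gamma_I\gamma_S}\big|\big/\sqrt{g_Ig_S}.
\end{align}
\end{subequations}
These five numbers depend on time but not on $r$. The Cauchy--Schwarz inequality gives $\theta\le1$. We abbreviate $d=ab-c^2=1/\mu$.

This matrix agrees with that of \cite{AgastiDyn} when the central frequencies coincide. For detuned filters, the element $C_{12}$ of that work weights the imaginary part of the overlap differently. Its matrix still has the form \eqref{abc} with another value of $\theta$, so our formulas in terms of $\theta$ apply to it as well.

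\subsection{Two-Mode Entanglement}

The logarithmic negativity is $E_N=\max[0,-\ln\tilde\nu]$, where $\tilde\nu$ is here the smaller eigenvalue of $\sigma_x$. The state is therefore entangled exactly when $(a-1)(b-1)<c^2$ \cite{Simon}. With $e_k=m_k/g_k$, this reads
\begin{equation}\label{ent}
(1-\theta^2)x^2-(\theta^2-e_I-e_S)\,x+e_Ie_S<0 .
\end{equation}
The roots in $x$ give the lower and upper cutoffs of the squeezing. Some squeezing produces entanglement exactly when
\begin{equation}
\theta^2-e_I-e_S>2\sqrt{(1-\theta^2)e_Ie_S}.
\end{equation}
These are the time-dependent counterparts of the steady-state limits in \cite{AgastiSteady}. We use them as the benchmark for non-locality.

\subsection{Quantum Non-Locality: Maximal Bell Function}

Parity measurements displaced to the phase-space points $\alpha_I,\alpha_S$ have the correlation \cite{BW}
\begin{equation}\label{E}
E(\alpha_I,\alpha_S)=\mu\,e^{-\alpha^T\sigma^{-1}\alpha},\qquad\alpha=(\alpha_I,\alpha_S),
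\end{equation}
with $\alpha$ measured from the mean. The Bell function is $B=E_{00}+E_{01}+E_{10}-E_{11}$, where $E_{ij}=E(\alpha_I^i,\alpha_S^j)$. Local models obey $|B|\le2$.

Let $\lambda\in[0,1)$ be the largest canonical correlation, that is, the largest singular value of $\sigma_I^{-1/2}\sigma_{IS}\,\sigma_S^{-1/2}$, where $\sigma_{IS}$ is the off-diagonal block. For two modes, $\lambda=\max(|c_1|,|c_2|)/\sqrt{ab}$.

\medskip\noindent\textbf{Result 1.} \textit{For every bipartite Gaussian state, with any number of modes on each side, the maximum over all four settings is}
\begin{equation}\label{Bmax}
|B|_{max}=\mu F(\lambda).
\end{equation}
\textit{Here $F(0)=2$, and for $\lambda>0$}
\begin{equation}\label{F}
F(\lambda)=2(1+\lambda)\cosh y\;\exp\!\Big[-\frac{(1+\lambda)y}{2\lambda}-\frac{\lambda w^2}{2(1+\lambda)y}\Big],
\end{equation}
\textit{where $(w,y)$ is the unique positive solution of}
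\begin{equation}\label{wy}
\sinh w+\sinh y=\lambda\cosh y=\frac yw\cosh w .
\end{equation}
\textit{The function $F$ is strictly increasing, and for $0<\lambda<1$}
\begin{equation}\label{Fbounds}
F(\lambda)<2(1+\lambda),\qquad F(\lambda)<F(1)=\frac{8}{3^{9/8}} .
\end{equation}

Appendix \ref{appA} gives the proof and the optimal settings. For $\lambda>0$ none of these settings lies at the origin. Equation \eqref{Bmax} therefore strictly exceeds the formula of \cite{AgastiFormula} for every correlated state, and that formula misses some violations.

For the filtered field, the parity test succeeds exactly when
\begin{equation}\label{paritywindow}
F\big(c/\sqrt{ab}\big)>2(ab-c^2).
\end{equation}
This is the exact boundary for all times, filters and reservoirs. At fixed $m_k$ and $g_k$, both $\mu$ and $\lambda$ grow with $\theta$, and hence so does $|B|_{max}$. For step and exponential filters, a detuning of the central frequencies changes only $\theta$, which is even in the detuning and largest when it vanishes. This proves the symmetric peak at equal frequencies that was observed numerically in \cite{AgastiDyn}.

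\subsection{Hidden Non-Locality}

Failure of Eq.~\eqref{paritywindow} does not make the state local. Let the two parties apply local operations with Kraus operators $H_I,H_S$, and let them start the Bell test only when both succeed. They then share
\begin{equation}
\rho_H\propto(H_I\otimes H_S)\,\rho\,(H_I\otimes H_S)^\dagger .
\end{equation}
The selection precedes the choice of settings, so a CHSH violation by $\rho_H$ rules out local models for the whole sequence \cite{Popescu,Zukowski}.

\medskip\noindent\textbf{Result 2.} \textit{Every two-mode Gaussian state with}
\begin{equation}\label{criterion}
\det\sigma+1<\det\sigma_I+\det\sigma_S,
\end{equation}
\textit{equivalently $\mu^{-2}+1<\mu_I^{-2}+\mu_S^{-2}$, violates the CHSH inequality after local heralding on a single copy.}

\medskip
The proof is in Appendix \ref{appB}. For the states \eqref{abc}, that appendix also gives explicit heralds, which keep two photon numbers on each side. The criterion has three further properties.

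(i) \emph{It is optimal among criteria based on the purities.} The same inequality appears in the entanglement classification of Adesso, Serafini and Illuminati \cite{ASI}. They showed that it implies entanglement, and that every physical triple $(\mu,\mu_I,\mu_S)$ which fails it is realized by a separable Gaussian state. Separable states remain separable under heralding. Hence the purities guarantee heralded CHSH violation exactly when they guarantee entanglement.

(ii) \emph{It covers all Gaussian steering.} A two-mode state is steerable by Gaussian measurements exactly when $\det\sigma<\det\sigma_I$ or $\det\sigma<\det\sigma_S$ \cite{Wiseman}. Either condition implies Eq.~\eqref{criterion}, since $\det\sigma_k\ge1$. Appendix \ref{appSteer} extends this conclusion to any number of modes.

(iii) \emph{It covers all two-mode parity violations.} Let $d=1/\mu\ge1$. If $|B|_{max}>2$, Eq.~\eqref{Fbounds} gives $d-1<\lambda$. Also $d^2=(ab-c_1^2)(ab-c_2^2)\le a^2b^2(1-\lambda^2)$. Therefore
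\begin{equation}
a^2+b^2\ge\frac{2d}{\sqrt{1-\lambda^2}}\ge2d+\lambda^2>d^2+1 .
\end{equation}

\subsection{Cutoff Limits}

For the filtered field, Eq.~\eqref{criterion} becomes $d^2+1<a^2+b^2$. We evaluate it in two cases, which isolate the effects of noise and of filter mismatch.

For identical filters and equal reservoirs, $\theta=1$ and $g_k=1+2m$, where $m=m_I=m_S$. Result 1 gives
\begin{equation}
|B|_{max}=F(\tanh2r)/(1+2m)^2 .
\end{equation}
The parity test thus fails for every $r$ exactly when $m(t)$ reaches
\begin{equation}\label{mstar}
m_*=3^{-9/16}-\tfrac12\approx0.039 .
\end{equation}
In contrast, heralded violation occurs whenever
\begin{equation}
2\cosh^22r>(1+2m)^2+(1+2m)^{-2},
\end{equation}
which sufficient squeezing achieves at any time and temperature.

For mismatched filters at $t=0$, we have $a=b=\cosh2r$ and $d=1+(1-\theta^2)\sinh^22r$. For $r>0$,
\begin{subequations}
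\begin{align}
\text{entanglement}&\iff\sinh2r<\frac{2\theta}{1-\theta^2},\\
\text{Eq.~\eqref{criterion}}&\iff\sinh2r<\frac{\sqrt2\,\theta}{1-\theta^2},\\
|B|_{max}>2&\implies\sinh2r<\frac{0.403}{\sqrt{1-\theta^2}} .
\end{align}
\end{subequations}
The last line follows from $d<F(1)/2$. As $\theta\to1$, the heralded limit diverges at the same rate as the entanglement limit, while the parity limit grows at most as its square root. At $\theta=0.95$ the three bounds are about $19.5$, $13.8$ and $1.3$.

\section{FILTERED TDTMSV}

\subsection{Time-dependent Correlation Matrix}

When the reservoirs act after the crystal, each beam is attenuated by the factor $1-T_k$ and gains the population $n_kT_k$. Equations \eqref{moments}, \eqref{abc} and \eqref{mgtheta} then hold with
\begin{equation}
\gamma_k=1-T_k .
\end{equation}
With this substitution, conditions \eqref{ent}, \eqref{paritywindow} and \eqref{criterion} again apply to arbitrary filters and reservoirs.

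To compare lifetimes, we take identical filters $h$ and equal reservoirs, and define
\begin{equation}
\bar T=|h|^2\star T,\qquad\eta=1-\bar T,\qquad\beta=(2n+1)\bar T .
\end{equation}
The normalized time $\bar T$ grows from $0$ to $1$ and reduces to $1-e^{-2\kappa t}$ for a short filter. The matrix elements are
\begin{subequations}
\begin{align}
a&=b=\beta+\eta\cosh2r,\qquad c=\eta\sinh2r,\\
d&=\beta^2+\eta^2+2\beta\eta\cosh2r .
\end{align}
\end{subequations}

\subsection{Entanglement}

Here $\tilde\nu=\beta+\eta e^{-2r}$. Entanglement is present for some squeezing exactly when $\beta<1$, that is, when
\begin{equation}
\bar T<\bar T_E=\frac1{2n+1}.
\end{equation}
Thus $\beta=\bar T/\bar T_E$ is the elapsed fraction of the entanglement lifetime.

\subsection{Non-Locality}

\noindent\textbf{Result 3.} \textit{For identical filters, equal reservoirs and $0<\bar T<1$, the following statements hold.}

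\textit{(a) A parity violation requires $n\bar T<m_*$ and $\cosh2r<0.582/(\beta\eta)$.}

\textit{(b) For $\bar T\ge\bar T_E/2$, no unheralded CHSH test gives a violation, whatever the measurements and the squeezing.}

\textit{(c) For $\bar T<\bar T_E/\sqrt2$, a heralded violation occurs for every $r$ with}
\begin{equation}\label{lcf}
\beta+\eta\cosh2r>\frac{2\beta\delta+\sqrt{2(1+\delta^2-2\beta^2)}}{2(1-2\beta^2)},
\end{equation}
\textit{where $\delta=\eta^2-\beta^2$. In particular, there is no upper cutoff in $r$.}

\medskip
For (a), a violation requires $d<F(1)/2=(1+2m_*)^2$. The two claims follow from $d\ge(\beta+\eta)^2=(1+2n\bar T)^2$ and $d\ge2\beta\eta\cosh2r$.

Part (b) uses two known facts. A two-mode Gaussian state has a symmetric extension to two copies of $S$ exactly when $\sigma\ge i\Omega_I\oplus0$, where $\Omega_I$ is the symplectic form of the idler \cite{Lami}. A state with such an extension has a local model for all tests with two settings on $S$ \cite{Terhal}. By a Schur complement, the first condition is here $d\ge a$. For $\beta\ge1/2$,
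\begin{align}
d-a&=\beta^2+\eta^2-\beta+\eta(2\beta-1)\cosh2r\nonumber\\
&\ge(\beta+\eta)(\beta+\eta-1)\ge0 .
\end{align}

For (c), we insert $d=2\beta a+\delta$ into Eq.~\eqref{criterion} and obtain
\begin{equation}
2(1-2\beta^2)a^2-4\beta\delta a-(1+\delta^2)>0 .
\end{equation}
For $2\beta^2<1$ this holds above the positive root, which is Eq.~\eqref{lcf}.

The upper cutoff of non-locality found in \cite{AgastiSteady,AgastiDyn} is therefore a limitation of the parity test whenever the filters are identical and $\bar T<\bar T_E/\sqrt2$. By (a), the parity test lasts for less than a fraction $m_*(2+1/n)$ of the entanglement lifetime. The heralded test lasts more than six times longer for $n\ge1$, and more than nine times longer as $n\to\infty$. In the interval $1/2\le\bar T/\bar T_E<1/\sqrt2$ it succeeds where every unheralded CHSH test fails.

\section{CONCLUSION}

We have solved the displaced-parity optimization for all bipartite Gaussian states. This gives the exact boundary of parity violation for thermalizing TMS light with arbitrary filters, and it improves on the closed formula used so far.

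Non-locality extends well beyond that boundary. A single copy violates the CHSH inequality after heralding whenever its purities certify entanglement, and in particular whenever it is steerable by Gaussian measurements. For the TDTMSV with identical filters and equal reservoirs, this covers at least $70\%$ of the normalized entanglement lifetime, with no upper limit on the squeezing.

Two limitations remain. Our heralds are idealized non-Gaussian operations, and both their success probability and the resulting violation can be very small. Also, Eq.~\eqref{criterion} is optimal as a criterion on purities, but we have not shown that it is necessary for an individual state. Whether some entangled Gaussian states that fail it have hidden non-locality is left open.

\appendix

\section{Maximization of the Bell Function}\label{appA}

\subsection{Normal Form and Existence of the Maximum}

Invertible linear changes of $\alpha_I$ and of $\alpha_S$ only relabel the settings, so they need not be symplectic. We use them to make $\sigma_I$ and $\sigma_S$ identity matrices and $\sigma_{IS}$ a rectangular diagonal matrix $R$, whose entries are the canonical correlations. Inverting each $2\times2$ block and rescaling its two coordinates turns Eq.~\eqref{E} into $E=\mu e^{-Q(u,v)}$, with
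\begin{equation}
Q(u,v)=|u|^2+|v|^2-2\,u\cdot Rv,\qquad\|R\|=\lambda<1 .
\end{equation}
Put $Q_{ij}=Q(u_i,v_j)$ and
\begin{equation}
(p,q,q',s)=(e^{-Q_{00}},e^{-Q_{01}},e^{-Q_{10}},e^{-Q_{11}}).
\end{equation}
Then $B=\mu f$, where $f=p+q+q'-s$. Since $f\ge-1$, and $f=2$ at the origin, it suffices to maximize $f$. For $\lambda=0$, $e^{-Q}$ is a product of local factors in $(0,1]$, so the maximum is $2$.

Let $\lambda>0$. Take $u_0=v_0=0$, and let $u_1$ and $-v_1$ have length $t$ along the leading singular vectors. Then $f=2+2\lambda t^2+O(t^4)$, so $\sup f>2$. On the other hand, $Q\ge(1-\lambda)(|u|^2+|v|^2)$. If any setting tends to infinity, one of $p,q,q'$ therefore tends to zero, and $\limsup f\le2$. Hence the maximum is attained. At a maximizer $f>2$, which forces $q>s$ and $q'>s$.

\subsection{Stationarity Conditions}

At a maximizer the four gradients vanish:
\begin{subequations}\label{stat}
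\begin{align}
(p+q)u_0&=R(pv_0+qv_1),\\
(q'-s)u_1&=R(q'v_0-sv_1),\\
(p+q')v_0&=R^T(pu_0+q'u_1),\\
(q-s)v_1&=R^T(qu_0-su_1).
\end{align}
\end{subequations}
Let $U=(p+q)u_0+(q'-s)u_1$ and $V=(p+q')v_0+(q-s)v_1$. Adding the equations in pairs gives $U=RV$ and $V=R^TU$. Since $\|R\|<1$, both vectors vanish. Thus $u_0=-\xi u_1$ and $v_0=-\xi'v_1$, with
\begin{equation}
\xi=\frac{q'-s}{p+q},\qquad\xi'=\frac{q-s}{p+q'} .
\end{equation}
With $\Delta=ps+qq'$, the second and fourth equations become
\begin{equation}\label{singular}
u_1=\frac{-\Delta\,Rv_1}{(p+q')(q'-s)},\qquad v_1=\frac{-\Delta\,R^Tu_1}{(p+q)(q-s)} .
\end{equation}
Neither vector is zero, since otherwise all settings would vanish and $f=2$. Put $\zeta=-u_1\cdot Rv_1$. Equation \eqref{singular} gives
\begin{equation}\label{norms}
|u_1|^2=\frac{\zeta\Delta}{(p+q')(q'-s)},\quad|v_1|^2=\frac{\zeta\Delta}{(p+q)(q-s)},
\end{equation}
so $\zeta>0$. Direct expansion shows that
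\begin{subequations}\label{ident}
\begin{align}
\Delta+(p+q')(q'-s)&=q'f,\\
\Delta+(p+q)(q-s)&=qf,\\
\Delta-(p+q)(p+q')&=-pf,\\
\Delta-(q-s)(q'-s)&=sf .
\end{align}
\end{subequations}
We insert Eqs.~\eqref{norms} and \eqref{ident} into $Q_{11}=|u_1|^2+|v_1|^2+2\zeta$, $Q_{01}=\xi^2|u_1|^2+|v_1|^2-2\xi\zeta$, and their two analogues. With $\ell=\zeta f/[(p+q)(p+q')]>0$, the result is
\begin{subequations}\label{Qs}
\begin{align}
Q_{11}&=\ell\,(q'/\xi+q/\xi'),&Q_{00}&=\xi\xi'Q_{11},\\
Q_{01}&=\ell\,(s/\xi'-p\xi),&Q_{10}&=\ell\,(s/\xi-p\xi').
\end{align}
\end{subequations}

\subsection{Symmetry of the Maximizer}

We now prove that $q=q'$. Note that $1+\xi=f/(p+q)$ and $\xi-\xi'=(q'-q)f/[(p+q)(p+q')]$. The differences $Q_{11}-Q_{01}$ and $Q_{01}-Q_{10}$ are then
\begin{align}
\ln\frac qs&=\ell f\Big[\frac p{p+q}+\frac{q'}{q'-s}\Big],\label{log1}\\
\ln\frac{q'}q&=(q'-q)\,\ell f\Big[\frac s{(q-s)(q'-s)}\nonumber\\
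&\hspace{2.3cm}-\frac p{(p+q)(p+q')}\Big].\label{log2}
\end{align}
Since $\ln(q/s)<(q-s)/s$, Eq.~\eqref{log1} implies
\begin{equation}
\ell f<\frac{(q-s)(q'-s)}{s\,q'} .
\end{equation}
If $q'>q$, Eq.~\eqref{log2} then gives $\ln(q'/q)<1-q/q'$. This contradicts the inequality $\ln t\ge1-1/t$. Exchanging the parties excludes $q>q'$ in the same way.

Hence $q=q'$ and $\xi=\xi'<1$. By Eq.~\eqref{singular}, $u_1=-Rv_1/\lambda'$ and $v_1=-R^Tu_1/\lambda'$, so that
\begin{equation}\label{lamprime}
\lambda'=\frac{(p+q)(q-s)}{ps+q^2}
\end{equation}
is a nonzero singular value of $R$.

\subsection{Value of the Maximum}

Define $w$ and $y$ by $p:q:s=e^w:e^y:e^{-w}$. Then
\begin{subequations}
\begin{align}
2w&=Q_{11}-Q_{00}=(1-\xi^2)Q_{11}>0,\\
2y&=Q_{00}+Q_{11}-2Q_{01}\nonumber\\
&=2\zeta(1+\xi)^2=2\ell f>0 .
\end{align}
\end{subequations}
Equation \eqref{lamprime} becomes $\lambda'\cosh y=\sinh w+\sinh y$. Equation \eqref{log1}, whose left side is $w+y$, becomes
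\begin{equation}
\frac wy=\frac{q(p+s)}{(p+q)(q-s)}=\frac{\cosh w}{\sinh w+\sinh y}.
\end{equation}
Together these are Eq.~\eqref{wy} with $\lambda'$ in place of $\lambda$. Next put
\begin{equation}
z=\frac{1+\xi}{1-\xi}=\frac f{p+s}=\frac{(1+\lambda')\cosh y}{\cosh w}=\frac{(1+\lambda')y}{\lambda'w}.
\end{equation}
We have $Q_{00}+Q_{11}=2w(1+\xi^2)/(1-\xi^2)=w(z+1/z)$, and therefore
\begin{align}
f&=2\sqrt{ps}\,(\sinh w+e^y)\nonumber\\
&=2(1+\lambda')\cosh y\;e^{-w(z+1/z)/2}=F(\lambda').
\end{align}

\subsection{Uniqueness and Monotonicity}

For $0<\lambda<1$, a positive solution of Eq.~\eqref{wy} exists, by the preceding argument applied to the scalar $R=\lambda$. For $\lambda=1$, $w=y=\frac12\ln3$ is a solution, and it gives $F(1)=8/3^{9/8}$.

Any positive solution has $\sinh w=\lambda\cosh y-\sinh y\le e^{-y}$, so $w<1$. If $y\ge1$, then $\cosh w/w>1/\sinh w\ge e^y>\lambda\cosh y/y$, contrary to Eq.~\eqref{wy}. Hence $y<1$. The function $\cosh t/t$ strictly decreases on $(0,1)$, and $w=\mathrm{arsinh}(\lambda\cosh y-\sinh y)$ strictly decreases with $y$. In the equation $\lambda\cosh y/y=\cosh w/w$, the left side thus decreases with $y$ and the right side increases. The solution is unique and depends continuously on $\lambda\in(0,1]$.

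It follows that $\max f=F(\lambda)$ for $R=\lambda\openone$ in any dimension, and that every maximizer then has $u_1=-v_1\ne0$. Now let $0<\lambda'<\lambda$ and $t=\lambda'/\lambda$. Map a maximizer of the scalar problem with $R=\lambda'$ into three dimensions by
\begin{equation}
u\mapsto u\,(\sqrt t,\sqrt{1-t},0),\quad v\mapsto v\,(\sqrt t,0,\sqrt{1-t}).
\end{equation}
With $R=\lambda\openone$, all $Q_{ij}$ are unchanged. The image has $u_1\ne-v_1$, so it is not a maximizer. Hence $F(\lambda')<F(\lambda)$.

For general $R$, the maximum equals $F(\lambda')$ for some singular value $\lambda'\le\lambda$. The value $F(\lambda)$ is attained along the leading singular vectors, which proves Eq.~\eqref{Bmax}. The coordinates of the optimal settings along those vectors are
\begin{equation}
u_1=-v_1=\sqrt{\frac{w}{(1+\lambda)(1-\xi^2)}},\quad u_0=-v_0=-\xi u_1,
\end{equation}
with $\xi=(z-1)/(z+1)>0$. Finally, the exponent in Eq.~\eqref{F} is below $-y$, and $e^{-y}\cosh y<1$. This gives the first bound in Eq.~\eqref{Fbounds}. The second follows from monotonicity and continuity.

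\section{Construction of the Heralded Test}\label{appB}

\subsection{Reduction to Two Qubits}

For idler vectors $\phi_0,\phi_1$ and signal vectors $\psi_0,\psi_1$, define
\begin{equation}
\rho_{ij}=\langle\phi_i\psi_j|\rho|\phi_i\psi_j\rangle,\qquad Z=\langle\phi_0\psi_0|\rho|\phi_1\psi_1\rangle .
\end{equation}
We claim that a heralded violation exists if all $\rho_{ij}>0$ and
\begin{equation}\label{Gamma}
\Gamma=\frac{|Z|^4}{\rho_{00}\rho_{01}\rho_{10}\rho_{11}}>16 .
\end{equation}
This is an instance of the two-qubit criteria of \cite{Horodecki,PalGhosh}, and we derive it directly.

The ratio $\Gamma$ is unchanged when any vector is multiplied by a nonzero number. We rescale $\phi_1$ and $\psi_1$ so that $\rho_{00}=\rho_{11}$, $\rho_{01}=\rho_{10}$ and $Z>0$. Equation \eqref{Gamma} then reads $Z^2>4\rho_{00}\rho_{01}$. Take $H_I\propto\sum_i|i\rangle\langle\phi_i|$ and $H_S\propto\sum_j|j\rangle\langle\psi_j|$, scaled to have norm one. In terms of Pauli matrices $\tau_{1,2,3}$, the heralded qubits satisfy
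\begin{equation}
\langle\tau_3\tau_3\rangle=\frac{\rho_{00}-\rho_{01}}{\rho_{00}+\rho_{01}},\quad
\langle\tau_1\tau_1-\tau_2\tau_2\rangle=\frac{2Z}{\rho_{00}+\rho_{01}} .
\end{equation}
Hence $|\langle\tau_j\tau_j\rangle|\ge Z/(\rho_{00}+\rho_{01})$ for $j=1$ or $j=2$. Let the idler measure $\tau_3$ or $\tau_j$, and let the signal measure $\tau_3\cos\varphi\pm\tau_j\sin\varphi$. The best angle gives the CHSH value $2(\langle\tau_3\tau_3\rangle^2+\langle\tau_j\tau_j\rangle^2)^{1/2}$, which is at least
\begin{equation}
2\sqrt{1+\frac{Z^2-4\rho_{00}\rho_{01}}{(\rho_{00}+\rho_{01})^2}}>2 .
\end{equation}

\subsection{Heralding on Two Positions}

Positive definite blocks $\sigma_x,\sigma_p$ describe a Gaussian state without position--momentum correlations exactly when $\sigma_x\ge\sigma_p^{-1}$. Fourier transformation of the Wigner function gives its position kernel,
\begin{equation}\label{kernel}
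\langle X+\tfrac\epsilon2|\rho|X-\tfrac\epsilon2\rangle\propto e^{-X^T\sigma_x^{-1}X-\frac14\epsilon^T\sigma_p\epsilon},
\end{equation}
with $X,\epsilon\in\mathbb R^2$. The momentum kernel has $\sigma_x$ and $\sigma_p$ exchanged.

Let $\phi_{0,1}$ be narrow wave packets at $\pm X_1$, and let $\psi_{0,1}$ be narrow wave packets at $\pm X_2$, all of unit integral. Let $D$ be the diagonal part of $\sigma_x^{-1}$. As the widths tend to zero, and up to the common normalization, $Z\to e^{-X^T\sigma_pX}$ and $\prod\rho_{ij}\to e^{-4X^TDX}$. Thus
\begin{equation}
\Gamma\to\exp\big[4X^T(D-\sigma_p)X\big].
\end{equation}
Suppose that
\begin{equation}\label{poscond}
\det(\sigma_p-D)<0 .
\end{equation}
Then $D-\sigma_p$ has a positive eigenvalue, and the limit exceeds $16$ for a suitable $X$. Equation \eqref{Gamma} therefore holds for wave packets of sufficiently small finite width.

\subsection{Local Reweighting}

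Condition \eqref{poscond} is more restrictive than Eq.~\eqref{criterion}. We close the gap with a local Gaussian reweighting, similar in spirit to noiseless amplification \cite{RalphLund}.

Start from the standard form \eqref{standard}, and put $M=\sigma_x-\sigma_p^{-1}\ge0$. For a real diagonal matrix $J$, let
\begin{equation}
P=\sigma_p^{-1}-J,\qquad Y=\sigma_x-J=P+M .
\end{equation}
Let $G=\exp(\frac12\hat p^TJ\hat p)$, where $\hat p=(\hat p_I,\hat p_S)$. This operator is a product of local factors. If $P>0$, the momentum kernel of $G\rho G$ is proportional to that of a Gaussian state $\rho'$ with $\sigma_x'=Y$ and $\sigma_p'=P^{-1}$. This state is physical because $Y\ge P$.

The operator $G$ may be unbounded, but it never has to be implemented. Suppose that $\rho'$ satisfies Eq.~\eqref{Gamma}. By continuity, it does so with four vectors of compact support in momentum. Applying the local factors of $G$ to them gives four normalizable vectors, for which $\rho$ has the same value of $\Gamma$. It therefore suffices to find $J$ such that $P>0$ and $\rho'$ obeys Eq.~\eqref{poscond}.

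For $\rho'$ we have $D=\mathrm{diag}(Y_{22},Y_{11})/\det Y$, and $\det(P^{-1}-D)$ has the sign of
\begin{align}
W&=\det Y\,\det(\openone-PD)\nonumber\\
&=\det Y-P_{11}Y_{22}-P_{22}Y_{11}+\frac{Y_{11}Y_{22}\det P}{\det Y}\nonumber\\
&=\det M-2c_1P_{12}+c_1^2\,\frac{\det P}{\det Y}.\label{W}
\end{align}
The last step uses $Y_{11}Y_{22}=\det Y+c_1^2$ and the expansion of $\det M=\det(Y-P)$. The entry $P_{12}=-c_2/\det\sigma_p$ does not depend on $J$. Moreover,
\begin{align}
\det\sigma_p\,(\det M-2c_1P_{12})&=\det(\sigma_x\sigma_p-\openone)+2c_1c_2\nonumber\\
&=\det\sigma+1-a^2-b^2 .
\end{align}
Equation \eqref{criterion} is thus equivalent to $\det M-2c_1P_{12}<0$. Since $\det M\ge0$, it also implies $P_{12}\ne0$. It remains to control the last term of Eq.~\eqref{W}.

If $M=0$, we take $J=0$. Then $Y=P$ and $P_{12}=c_1$, so $W=-c_1^2<0$.

If $M\ne0$, we choose $J$ so that $P_{11}=|P_{12}|(t+\varepsilon)$ and $P_{22}=|P_{12}|/t$, with $t,\varepsilon>0$. Then $P>0$ and $\det P=P_{12}^2\,\varepsilon/t$, while
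\begin{equation}
\det Y\ge|P_{12}|\,(tM_{22}+M_{11}/t)-2P_{12}M_{12}.
\end{equation}
At least one of $M_{11},M_{22}$ is positive, so we can fix $t$ to make the right side positive. As $\varepsilon\to0$, the last term of Eq.~\eqref{W} tends to zero. Hence $W<0$ for small $\varepsilon$, which proves Result 2.

\subsection{Steerable States with Several Modes}\label{appSteer}

Gaussian measurements on $I$ steer $S$ exactly when $\sigma_S-\sigma_{IS}^T\sigma_I^{-1}\sigma_{IS}$ has a symplectic eigenvalue $\nu<1$ \cite{Wiseman}. Let $\hat x,\hat p$ be the quadratures of the corresponding normal mode of $S$. Let $\hat x_e,\hat p_e$ be their best linear estimates in terms of the quadratures of $I$. The pair $(\hat x-\hat x_e,\hat p-\hat p_e)$ has the correlation matrix $\nu\openone$.

If $\hat x_e$ and $\hat p_e$ commuted, this pair would be canonically conjugate and would violate the uncertainty relation. They therefore span a mode of $I$. Keeping only these two modes leaves the estimates unchanged, so the reduced state has $\det\sigma/\det\sigma_I=\nu^2<1$. It satisfies Eq.~\eqref{criterion}, and Result 2 applies.

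\subsection{Explicit Photon-Number Heralds}

For the states \eqref{abc} there is an independent construction. Comparing Husimi functions shows that
\begin{equation}
\rho\propto e^{Ca_I^\dagger a_S^\dagger}\,A_I^{\hat n_I}A_S^{\hat n_S}\,e^{Ca_Ia_S},
\end{equation}
where the operators now refer to the filtered modes. The coefficients are $A_{I,S}=[d-1\pm(a-b)]/\Xi$ and $C=2c/\Xi$, with $\Xi=(a+1)(b+1)-c^2$. We consider the generic case $A_I,A_S,C>0$. Equation \eqref{criterion} is equivalent to
\begin{equation}
\chi=\frac{A_IA_S}{C^2}=\frac{(d-1)^2-(a-b)^2}{4c^2}<\frac12 .
\end{equation}

Fix an integer $l\ge1/(1-2\chi)$, so that $l\ge2$, and put $k=lN$. Choose the Fock states $\phi_0=|0\rangle$, $\phi_1=|N\rangle$, $\psi_0=|k\rangle$ and $\psi_1=|k+N\rangle$. Expanding the exponentials gives, up to a common factor,
\begin{subequations}
\begin{align}
\rho_{00}&=A_S^k,\qquad\rho_{01}=A_S^{k+N},\\
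Z&=C^NA_S^k\binom{k+N}N^{1/2},\\
\rho_{10}&=C^{2N}A_S^{k-N}\sum_{j=0}^N\binom Nj\binom k{N-j}\chi^j,\\
\rho_{11}&=C^{2N}A_S^k\sum_{j=0}^N\binom Nj\binom{k+N}{N-j}\chi^j .
\end{align}
\end{subequations}
We use the bounds $\binom k{N-j}\le\binom kN(l-1)^{-j}$, $\binom{k+N}{N-j}\le\binom{k+N}Nl^{-j}$ and $\binom{k+N}N\ge\binom kN(1+1/l)^N$. They give
\begin{equation}
\Gamma\ge\left[\frac{l^2-1}{l^2-l(1-2\chi)-\chi(1-\chi)}\right]^N .
\end{equation}
The bracket exceeds one by the choice of $l$. Any $N$ for which the right side exceeds $16$ gives a heralded CHSH violation.

\end{document}
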